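\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,mathtools,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\post}{\operatorname{post}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\bl}{\mathfrak{b}}
\newcommand{\wh}{\mathfrak{w}}
\newcommand{\co}{\mathfrak{c}}
\newcommand{\Hol}{C^{0,\alpha}(S^2,d)}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[A short proof of the genericity of strong non-integrability]{Expanding Thurston maps: A short proof of the genericity of strong non-integrability}
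\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Z.~Li and T.~Zheng proved a prime orbit theorem with an exponential error bound for expanding Thurston maps and H\"older potentials satisfying the $\alpha$-strong non-integrability condition. They also showed that this condition is generic. We give a short proof of their genericity theorem in its full generality. The perturbation is a single lacunary series of distance functions. The proof uses neither invariant Jordan curves nor a passage to an iterate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Expanding Thurston maps are branched covering maps of the $2$-sphere that serve as topological models for postcritically-finite rational maps whose Julia set is the whole sphere. Their theory was developed by M.~Bonk, D.~Meyer \cite{BM17} and P.~Ha\"issinsky, K.~M.~Pilgrim \cite{HP09}. Such a map is not uniformly expanding, because it has critical points, but it carries a natural class of metrics, the \emph{visual metrics}, in which the pieces of its dynamical partitions shrink at an exact exponential rate.

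For hyperbolic polynomials and rational maps, periodic orbits were counted with an exponential error bound by F.~Naud \cite{Na05} and by H.~Oh, D.~Winter \cite{OW17}. Z.~Li and T.~Zheng \cite{LZa,LZb} obtained a counterpart for expanding Thurston maps. Write $\pi_{F,\Phi}(T)$ for the number of primitive periodic orbits of a map $F$ along which the sum of $\Phi$ is at most $T$. The following result is part of \cite[Theorem~C]{LZb}. We quote it only as motivation.

\begin{theorem*}[Z.~Li \& T.~Zheng \cite{LZb}]
Let $f$ be an expanding Thurston map with a visual metric $d$. Suppose that $\phi\in\Hol$ is eventually positive and satisfies the $\alpha$-strong non-integrability condition, and let $s_0>0$ be the zero of the pressure function $s\mapsto P(f,-s\phi)$. Then for each sufficiently large $n$ there is $\delta\in(0,s_0)$ with
\[
\pi_{f^n,S_n\phi}(T)=\operatorname{Li}\bigl(e^{s_0T}\bigr)+\mathcal{O}\bigl(e^{(s_0-\delta)T}\bigr)\qquad\text{as }T\to+\infty .
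\]
\end{theorem*}

The condition on $\phi$, recalled in Definition~\ref{defSNI}, asks that the difference of the Birkhoff sums along two inverse branches oscillate by a definite amount at every place and scale in some region. It is modeled on a condition of D.~Dolgopyat \cite{Do00}, who built on work of W.~Parry and M.~Pollicott \cite{PP97} and proved that generic suspension flows over subshifts of finite type mix exponentially. The purpose of this paper is to give a short proof of the corresponding genericity statement, which is the main theorem of \cite{LZc}.

\begin{thmx}[Genericity; Z.~Li \& T.~Zheng \cite{LZc}]\label{thmA}
Let $f\colon S^2\to S^2$ be an expanding Thurston map, $d$ a visual metric for $f$ with expansion factor $\Lambda$, and $\alpha\in(0,1]$. The set $\mathcal{S}^\alpha$ of functions in $\Hol$ that satisfy the $\alpha$-strong non-integrability condition is open with respect to the H\"older norm. It is also dense in each of the following cases:
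\begin{enumerate}
\item[(i)] $\alpha\in(0,1)$;
\item[(ii)] $\alpha=1$, and $\Lambda$ differs from the combinatorial expansion factor $\Lambda_0(f)$.
\end{enumerate}
\end{thmx}

The proof in \cite{LZc} first passes to an iterate with an invariant Jordan curve, using the fact that the condition does not depend on the curve or the iterate. It then builds bump functions out of an infinite nested family of unions of tiles. These are added along a whole backward orbit, one scale at a time, and the choice at each scale depends on the earlier ones.

We keep from \cite{LZc} the plan of perturbing along one of two backward orbits, and our openness argument is essentially the one given there. The rest is replaced by two observations. First, one can choose the two orbits so that a single cutoff function isolates the first step of one of them. The difference of Birkhoff sums can then be changed by any prescribed H\"older function (Lemma~\ref{lmOrbits} and \eqref{eqExact}). Second, for an arbitrary function $u$, one can write down a H\"older function that oscillates at every place and scale \emph{in the same direction as $u$} (Lemma~\ref{lmSeries}). No cancellation is then possible, and no induction over scales is needed. Case~(ii) requires in addition that a power $d^\beta$ with $\beta>1$ be comparable to a metric. We prove this directly (Lemma~\ref{lmSnowflake}). From the theory of Thurston maps we use only the basic facts from \cite{BM17} listed in Section~\ref{sctPrelim}.

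Two of our tools are classical. The series in Lemma~\ref{lmSeries} is of Takagi--van der Waerden type; such series, built from separated nets in metric spaces, are studied by O.~Maslyuchenko and Z.~W\'ojcicki \cite{MW24}. The proof of Lemma~\ref{lmSnowflake} adapts the chain argument of A.~H.~Frink \cite{Fr37}; see also J.~T.~Tyson and J.-M.~Wu \cite{TW05} on snowflake metrics. The idea of obtaining bump functions from a chain metric was suggested by a referee of \cite{LZc}, and is sketched in \cite[Remark~4.3]{LZc}.

\smallskip

The paper is organized as follows. Sections~\ref{sctNotation} and~\ref{sctPrelim} contain notation and background. The perturbation is constructed in Section~\ref{sctDensity}, and Theorem~\ref{thmA} is deduced in Section~\ref{sctGeneric}.

\section{Notation}\label{sctNotation}

We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. Throughout, $f$, $d$, $\Lambda$, and $\alpha$ are as in Theorem~\ref{thmA}. Open balls are denoted by $B_d(x,r)$, and diameters refer to $d$ unless another metric is indicated. For $\psi\colon S^2\to\R$ and $n\in\N_0$, put
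\[
S_n\psi\coloneqq\sum_{j=0}^{n-1}\psi\circ f^j,\qquad
\abs{\psi}_\alpha\coloneqq\sup_{x\neq y}\frac{\abs{\psi(x)-\psi(y)}}{d(x,y)^\alpha},\qquad
\norm{\psi}_\alpha\coloneqq\abs{\psi}_\alpha+\sup\abs{\psi}.
\]
The space $\Hol$ consists of the functions with $\norm{\psi}_\alpha<+\infty$. It contains all Lipschitz functions, and $\norm{\psi_1\psi_2}_\alpha\leq\norm{\psi_1}_\alpha\norm{\psi_2}_\alpha$.

\section{Preliminaries}\label{sctPrelim}

\subsection{Thurston maps}

A \emph{Thurston map} is a branched covering map $f\colon S^2\to S^2$ of degree at least $2$ for which the set $\post f$ of strict forward images of critical points is finite. Let $\CC$ be a Jordan curve containing $\post f$. We do not assume that $\CC$ is invariant.

For $n\in\N_0$, the \emph{$n$-tiles} are the closures of the components of $S^2\setminus f^{-n}(\CC)$, and the \emph{$n$-vertices} are the points of $f^{-n}(\post f)$. One $0$-tile is colored black ($\bl$) and the other white ($\wh$). An $n$-tile has the color of its image under $f^n$. The map $f$ is \emph{expanding} if the diameters of the $n$-tiles tend to $0$ uniformly as $n\to+\infty$.

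For $x\neq y$, let $m(x,y)$ be the largest $n$ for which $x$ and $y$ lie in $n$-tiles that intersect, and put $m(x,x)=+\infty$. A metric $d$ is \emph{visual} with \emph{expansion factor} $\Lambda>1$ if $d$ is comparable to $\Lambda^{-m}$. This property does not depend on $\CC$, and such a metric induces the topology of $S^2$ \cite[Proposition~8.3]{BM17}. The following facts can be found in \cite[Section~5.3, Proposition~8.4, and Lemma~8.11]{BM17}.

\begin{prop}[M.~Bonk \& D.~Meyer \cite{BM17}]\label{propTiles}
For each Jordan curve $\CC\supseteq\post f$ there is a constant $C\geq1$ such that the following hold for all $n,k\in\N_0$.
\begin{enumerate}
\item[(i)] The $n$-tiles cover $S^2$ and have disjoint interiors, and each of them meets an $n$-tile of the other color.
\item[(ii)] The map $f^k$ sends each $(n+k)$-tile homeomorphically onto an $n$-tile. Each $n$-tile is the image under $f$ of exactly $\deg f$ distinct $(n+1)$-tiles.
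\item[(iii)] Each $n$-tile $X$ satisfies $C^{-1}\Lambda^{-n}\leq\diam X\leq C\Lambda^{-n}$ and contains an open ball of radius $C^{-1}\Lambda^{-n}$.
\item[(iv)] Disjoint $n$-tiles are at distance at least $C^{-1}\Lambda^{-n}$.
\end{enumerate}
\end{prop}

By (ii) we have $m(f(x),f(y))\geq m(x,y)-1$, so $f$ is Lipschitz with respect to $d$.

If $T$ is a tile of level at least $N$, we call $(f^N|_T)^{-1}$ a \emph{branch of order $N$} on the tile $f^N(T)$. Put $C_1\coloneqq C^\alpha/(\Lambda^\alpha-1)$. We need only the following coarse form of the usual distortion estimate.

\begin{lemma}\label{lmVariation}
Let $\varsigma$ be a branch of order $N$ on a tile $Y$, and let $X\subseteq Y$ be an $M$-tile. For all $\psi\in\Hol$, $x,y\in X$, and $n\in\{0,\dots,N\}$,
\[
\abs{S_n\psi(\varsigma(x))-S_n\psi(\varsigma(y))}\leq C_1\abs{\psi}_\alpha\Lambda^{-\alpha(M+N-n)}.
\]
\end{lemma}

\begin{proof}
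The tile $X$ is the closure of a component $U$ of $S^2\setminus f^{-M}(\CC)$. The set $\varsigma(U)$ is connected and misses $f^{-(M+N)}(\CC)$, so it lies in an $(M+N)$-tile. By continuity, so does $\varsigma(X)$. Hence $\diam f^j(\varsigma(X))\leq C\Lambda^{-(M+N-j)}$ for $0\leq j<n$. The left-hand side is therefore at most $\abs{\psi}_\alpha C^\alpha\sum_{j=0}^{n-1}\Lambda^{-\alpha(M+N-j)}$, which gives the bound.
\end{proof}

\subsection{Combinatorial expansion factor}

This subsection is needed only for $\alpha=1$. The set $\post f$ has at least three points and cuts $\CC$ into closed arcs. A set \emph{joins opposite sides} of $\CC$ if it meets two disjoint ones among these arcs or, when there are only three arcs, all of them. Let $D_n$ be the least number of $n$-tiles whose union is connected and joins opposite sides of $\CC$. By \cite[Proposition~16.1 and Theorem~16.3~(i)]{BM17}, the limit
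\[
\Lambda_0(f)\coloneqq\lim_{n\to+\infty}D_n^{1/n}
\]
exists, does not depend on $\CC$, and satisfies $\Lambda\leq\Lambda_0(f)$.

Suppose that $E\subseteq S^2$ is connected and $f^n(E)$ does not join opposite sides of $\CC$. By \cite[Lemmas~5.33 and~5.29~(iii)]{BM17}, $E$ lies in an $n$-flower, and thus in the union of the $n$-tiles that contain a certain $n$-vertex. Consequently,
\begin{equation}\label{eqFlower}
\diam E\leq 2C\Lambda^{-n}.
\end{equation}

\subsection{Strong non-integrability condition}

The next definition is \cite[Definition~7.1]{LZb}, written in terms of branches.

\begin{definition}\label{defSNI}
A function $\phi\in\Hol$ satisfies the \emph{$(\CC,\alpha)$-strong non-integrability condition} if there are $N_0,M_0\in\N$, $\varepsilon\in(0,1)$, a black $M_0$-tile $Y_\bl$, and a white $M_0$-tile $Y_\wh$ with the following property. For each $\co\in\{\bl,\wh\}$ and each $M\geq M_0$, every $M$-tile $X\subseteq Y_\co$ contains points $x_1,x_2$ such that
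\begin{enumerate}
\item[(i)] each of $d(x_1,S^2\setminus X)$, $d(x_2,S^2\setminus X)$, and $d(x_1,x_2)$ is at least $\varepsilon\diam X$;
\item[(ii)] for each $N\geq N_0$ there are branches $\varsigma_1,\varsigma_2$ of order $N$ on $Y_\co$ for which the function $\Theta\phi\coloneqq (S_N\phi)\circ\varsigma_1-(S_N\phi)\circ\varsigma_2$ satisfies
\[
\abs{\Theta\phi(x_1)-\Theta\phi(x_2)}\geq\varepsilon\,d(x_1,x_2)^\alpha .
\]
\end{enumerate}
It satisfies the \emph{$\alpha$-strong non-integrability condition} if this holds for some Jordan curve $\CC\supseteq\post f$.
\end{definition}

\section{A direct proof of density}\label{sctDensity}

In this section $\CC$ is an arbitrary Jordan curve containing $\post f$. Our goal is Theorem~\ref{thmDensity}, for which we prepare three lemmas. The first one selects the backward orbits.

\begin{lemma}\label{lmOrbits}
There exist $M_0\in\N$, a Lipschitz function $\chi\colon S^2\to[0,1]$, and, for $\co\in\{\bl,\wh\}$ and $j\in\N_0$, $(M_0+j)$-tiles $T_{\co,j}$ and $T'_{\co,j}$ of color $\co$ such that
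\begin{enumerate}
\item[(i)] $T_{\co,0}=T'_{\co,0}$, and $f(T_{\co,j})=T_{\co,j-1}$ and $f(T'_{\co,j})=T'_{\co,j-1}$ for $j\geq1$;
\item[(ii)] $\chi=1$ on $T_{\co,1}$, while $\chi=0$ on $T_{\co,j}$ for $j\geq2$ and on $T'_{\co,j}$ for $j\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a non-critical point $q$ and $R>0$ such that $f$ is injective on $B_d(q,3R)$. Let $\chi$ be a Lipschitz function with values in $[0,1]$ that equals $1$ on $B_d(q,R)$ and $0$ outside $B_d(q,2R)$. Fix $M_0\in\N$ with $2C\Lambda^{-M_0}<R$. An $(M_0+1)$-tile containing $q$ and a neighbor of the other color both lie in $B_d(q,R)$. Call them $T_{\bl,1}$ and $T_{\wh,1}$ according to their colors, and put $T_{\co,0}=T'_{\co,0}\coloneqq f(T_{\co,1})$.

An $n$-tile with $n\geq M_0$ is the image of at least two distinct $(n+1)$-tiles, each of diameter less than $R$. If two of them met $B_d(q,2R)$, both would lie in $B_d(q,3R)$, and they would coincide by injectivity. So $\chi$ vanishes on one of them. Choosing such a preimage at every step produces all the remaining tiles.
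\end{proof}

The second lemma is the only place where the assumption on $\alpha$ and $\Lambda$ enters.

\begin{lemma}\label{lmSnowflake}
Assume that $\alpha<1$ or $\Lambda<\Lambda_0(f)$. Then there exist a metric $\rho$ on $S^2$ and constants $\gamma\in(0,1)$ and $K\geq1$ such that $\rho^\gamma\leq d^\alpha\leq K\rho^\gamma$.
\end{lemma}

\begin{proof}
If $\alpha<1$, take $\rho=d$, $\gamma=\alpha$, and $K=1$. Suppose that $\alpha=1$ and $\Lambda<\Lambda_0(f)$. Then $D_j/\Lambda^j\to+\infty$, so we can fix $j\in\N$ with
\[
k\coloneqq\lfloor (D_j-1)/2\rfloor>K\coloneqq 2C^2\Lambda^{j+1}>2 .
\]

\smallskip
\emph{Claim 1.} If $l\leq 2k-1$, $s>0$, and $d(x_{i-1},x_i)\leq s$ for $1\leq i\leq l$, then $d(x_0,x_l)\leq Ks$.

\smallskip
Let $n$ be the largest integer with $s<C^{-1}\Lambda^{-n}$. Then $\Lambda^{-n}\leq C\Lambda s$, so it suffices to show that $d(x_0,x_l)\leq2C\Lambda^{j-n}$. For $n<j$ this holds because $\diam S^2\leq2C$. For $n\geq j$, choose an $n$-tile containing each $x_i$. Consecutive tiles intersect by Proposition~\ref{propTiles}~(iv), so their union $E$ is connected. The set $f^{n-j}(E)$ is a connected union of at most $2k<D_j$ tiles of level $j$, and hence does not join opposite sides of $\CC$. Now \eqref{eqFlower} proves Claim~1.

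\smallskip
Put $\gamma\coloneqq\log K/\log k\in(0,1)$ and $\delta\coloneqq d^{1/\gamma}$, so that $K^{1/\gamma}=k$.

\smallskip
\emph{Claim 2.} Every finite chain $x_0,\dots,x_l$ satisfies $\delta(x_0,x_l)\leq k\sigma$, where $\sigma\coloneqq\sum_{i=1}^l\delta(x_{i-1},x_i)$ is its length.

\smallskip
We use induction on $l$. The case $\sigma=0$, which includes $l=0$, is trivial. Otherwise, lay the steps end to end as half-open intervals $(a,b]$ of lengths $\delta(x_{i-1},x_i)$ that fill $(0,\sigma]$. Delete the steps that contain one of the points $\sigma/k,\dots,(k-1)\sigma/k$. At least one and at most $k-1$ steps are deleted. There remain at most $k$ subchains, each with fewer than $l$ steps and of length at most $\sigma/k$. By induction, $\delta\leq\sigma$ for the two endpoints of each subchain, and the same is obviously true for each deleted step. Thus $x_0$ and $x_l$ are joined by at most $2k-1$ steps with $d\leq\sigma^\gamma$. Claim~1 gives $d(x_0,x_l)\leq K\sigma^\gamma$, which is Claim~2.

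\smallskip
Let $\rho(x,y)$ be the infimum of the lengths of chains from $x$ to $y$. It is symmetric and satisfies the triangle inequality, and $\rho\leq\delta\leq k\rho$ by Claim~2. So $\rho$ is a metric with $\rho^\gamma\leq d\leq K\rho^\gamma$.
\end{proof}

The third lemma is the heart of the proof. Note that no regularity is required of $u$, and that $\eta$ does not depend on $u$.

\begin{lemma}\label{lmSeries}
Assume that $\alpha<1$ or $\Lambda<\Lambda_0(f)$. Then there is $\eta\in(0,1)$ with the following property. For each function $u\colon S^2\to\R$ there exists $v\in\Hol$ with $\norm{v}_\alpha\leq1$ such that every ball $B_d(p,r)$ with $r\in(0,1]$ contains points $x_1,x_2$ satisfying
\begin{equation}\label{eqAligned}
u(x_1)\geq u(x_2)\qquad\text{and}\qquad v(x_1)-v(x_2)\geq\eta r^\alpha .
\end{equation}
\end{lemma}

\begin{proof}
Take $\rho$, $\gamma$, and $K$ from Lemma~\ref{lmSnowflake}. Fix $\theta\in(0,1)$ so small that $\theta\leq\diam_\rho(S^2)/2$ and
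\begin{equation}\label{eqTheta}
\sum_{i\geq1}\bigl(\theta^{i\gamma}+\theta^{i(1-\gamma)}\bigr)\leq\frac12 .
\end{equation}
For $k\in\N$, let $Z_k\subseteq S^2$ be a maximal set of points at mutual $\rho$-distances at least $3\theta^k$. As $S^2$ is connected, for each $z\in Z_k$ we can pick $z'$ with $\rho(z,z')=\theta^k$. Name these two points $a_{k,z}$ and $b_{k,z}$ in such a way that $u(a_{k,z})\geq u(b_{k,z})$. Put $A_k\coloneqq\{a_{k,z}:z\in Z_k\}$, and define
\[
g_k(x)\coloneqq\theta^{k\gamma}\max\bigl\{0,\,1-\theta^{-k}\rho(x,A_k)\bigr\},\qquad
v\coloneqq\frac13\sum_{k\geq1}g_k .
\]
For $x,y\in S^2$ with $s\coloneqq\rho(x,y)>0$ we have
\begin{equation}\label{eqTerm}
\abs{g_k(x)-g_k(y)}\leq\min\bigl\{\theta^{k\gamma},\,\theta^{k(\gamma-1)}s\bigr\}
=s^\gamma\min\bigl\{(\theta^k/s)^\gamma,\,(s/\theta^k)^{1-\gamma}\bigr\}.
\end{equation}
Use the first bound when $\theta^k\leq s$ and the second when $\theta^k>s$. By \eqref{eqTheta}, the sum over $k$ is at most $\frac52s^\gamma\leq\frac52d(x,y)^\alpha$. Since also $0\leq\sum_k g_k\leq\frac12$, we get $\norm{v}_\alpha\leq1$.

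Fix $k\in\N$ and $z\in Z_k$. The separation of $Z_k$ gives $\rho(b_{k,z},A_k)\geq\theta^k$, so $g_k(a_{k,z})-g_k(b_{k,z})=\theta^{k\gamma}$. By \eqref{eqTerm} with $s=\theta^k$ and by \eqref{eqTheta}, all the other terms together contribute at most $\theta^{k\gamma}/2$ in absolute value. Hence
\begin{equation}\label{eqPair}
v(a_{k,z})-v(b_{k,z})\geq\theta^{k\gamma}/6 .
\end{equation}

Given a ball $B_d(p,r)$ with $r\leq1$, define $r'\in(0,1]$ by $K(r')^\gamma=r^\alpha$, so that $B_\rho(p,r')\subseteq B_d(p,r)$. Choose $k\in\N$ with $4\theta^k\leq r'<4\theta^{k-1}$. By maximality, some $z\in Z_k$ satisfies $\rho(p,z)<3\theta^k$. Then $x_1\coloneqq a_{k,z}$ and $x_2\coloneqq b_{k,z}$ lie in $B_\rho(p,r')$. Since $\theta^k>\theta r'/4$, inequality \eqref{eqPair} yields \eqref{eqAligned} with $\eta\coloneqq(\theta/4)^\gamma/(6K)$.
\end{proof}

\begin{theorem}\label{thmDensity}
Assume that $\alpha<1$ or $\Lambda<\Lambda_0(f)$. Then there is a constant $C_2>0$ such that for each $\varphi\in\Hol$ and each $t\in(0,1]$, some $\phi\in\Hol$ with $\norm{\phi-\varphi}_\alpha\leq C_2t$ satisfies the $(\CC,\alpha)$-strong non-integrability condition.
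\end{theorem}

\begin{proof}
Take $M_0$, $\chi$, and the tiles from Lemma~\ref{lmOrbits}, and put $Y_\co\coloneqq T_{\co,0}$. Let $\tau_{\co,j}\colon Y_\co\to T_{\co,j}$ and $\tau'_{\co,j}\colon Y_\co\to T'_{\co,j}$ be the corresponding branches of order $j$. For $N\in\N$ and $\psi\in\Hol$, consider on $Y_\co$ the function
\[
\Theta_{\co,N}\psi\coloneqq(S_N\psi)\circ\tau_{\co,N}-(S_N\psi)\circ\tau'_{\co,N}
=\sum_{j=1}^N\bigl(\psi\circ\tau_{\co,j}-\psi\circ\tau'_{\co,j}\bigr).
\]
Since $f$ and $\chi$ are Lipschitz, $Lv\coloneqq\chi\cdot(v\circ f)$ defines a bounded linear operator on $\Hol$. Let $C_2$ be its norm. For $\psi=Lv$, Lemma~\ref{lmOrbits}~(ii) shows that every term above vanishes except $\psi\circ\tau_{\co,1}=v$. Thus
\begin{equation}\label{eqExact}
\Theta_{\co,N}(Lv)=v\quad\text{on }Y_\co,\qquad\text{for all }N\in\N .
\end{equation}

Let $\eta$ be the constant from Lemma~\ref{lmSeries}. Given $\varphi$ and $t$, choose $N_0\in\N$ with
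\begin{equation}\label{eqN0}
2C_1\abs{\varphi}_\alpha(2C)^\alpha\Lambda^{-\alpha N_0}\leq t\eta/2 .
\end{equation}
Define $u\coloneqq\Theta_{\co,N_0}\varphi$ on the interior of $Y_\co$ for $\co\in\{\bl,\wh\}$, and $u\coloneqq0$ elsewhere. Let $v$ be the function that Lemma~\ref{lmSeries} assigns to $u$, and set
\[
\phi\coloneqq\varphi+tLv,\qquad\varepsilon\coloneqq t\eta^{1/\alpha}/(4C^2).
\]
Then $\norm{\phi-\varphi}_\alpha\leq C_2t$.

To verify Definition~\ref{defSNI}, let $X\subseteq Y_\co$ be an $M$-tile with $M\geq M_0$, and put $r\coloneqq\Lambda^{-M}/(2C)$. By Proposition~\ref{propTiles}~(iii), $X$ contains a ball $B_d(p,2r)$, and $\diam X\leq2C^2r$. Choose $x_1,x_2\in B_d(p,r)$ satisfying \eqref{eqAligned}. Both points lie in the interior of $Y_\co$.

\smallskip
\emph{Property (i).} We have $d(x_i,S^2\setminus X)\geq r$ for $i\in\{1,2\}$. Since $\abs{v}_\alpha\leq1$, \eqref{eqAligned} gives $d(x_1,x_2)\geq\eta^{1/\alpha}r$. All three distances are therefore at least $\eta^{1/\alpha}r\geq\varepsilon\diam X$.

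\smallskip
\emph{Property (ii).} Let $N\geq N_0$. By \eqref{eqExact}, on the interior of $Y_\co$ we have
\[
\Theta_{\co,N}\phi=u+tv+(S_{N-N_0}\varphi)\circ\tau_{\co,N}-(S_{N-N_0}\varphi)\circ\tau'_{\co,N}.
\]
Apply \eqref{eqAligned} to the first two terms, and Lemma~\ref{lmVariation} with $n=N-N_0$ to the last two. Using \eqref{eqN0}, $\Lambda^{-M}=2Cr$, and $d(x_1,x_2)\leq2r$, we obtain
\begin{align*}
\Theta_{\co,N}\phi(x_1)-\Theta_{\co,N}\phi(x_2)
&\geq t\eta r^\alpha-2C_1\abs{\varphi}_\alpha\Lambda^{-\alpha(M+N_0)}\\
&\geq\frac{t\eta}{2}\,r^\alpha\geq\frac{t\eta}{4}\,d(x_1,x_2)^\alpha\geq\varepsilon\,d(x_1,x_2)^\alpha .\qedhere
\end{align*}
\end{proof}

\begin{rem}
The conclusion of Lemma~\ref{lmSnowflake} for $\alpha=1$ also follows from \cite[Theorem~16.3~(ii)]{BM17}. That theorem provides a visual metric with any prescribed expansion factor in $(\Lambda,\Lambda_0(f))$, and a suitable multiple of such a metric can serve as $\rho$. We included the direct argument so that the proof does not rest on that construction.
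\end{rem}

\section{Genericity}\label{sctGeneric}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $\phi\in\mathcal{S}^\alpha$. Fix a curve $\CC$ and all the data of Definition~\ref{defSNI} for $\phi$, and let $C$ and $C_1$ be the constants for this curve. Suppose that $\psi\in\Hol$ satisfies
\[
\norm{\psi}_\alpha\leq\varepsilon^{1+\alpha}/(4C_1C^\alpha).
\]
Consider an $M$-tile $X\subseteq Y_\co$ with $M\geq M_0$, its points $x_1,x_2$, an integer $N\geq N_0$, and the associated branches $\varsigma_1,\varsigma_2$. Proposition~\ref{propTiles}~(iii) and Definition~\ref{defSNI}~(i) give $\Lambda^{-M}\leq C\varepsilon^{-1}d(x_1,x_2)$. So by Lemma~\ref{lmVariation} with $n=N$,
\[
\abs{\Theta\psi(x_1)-\Theta\psi(x_2)}\leq2C_1\abs{\psi}_\alpha\Lambda^{-\alpha M}\leq\frac{\varepsilon}{2}\,d(x_1,x_2)^\alpha .
\]
Since $\Theta$ is linear, $\phi+\psi$ satisfies Definition~\ref{defSNI} with the same data and with $\varepsilon/2$ in place of $\varepsilon$. Hence $\mathcal{S}^\alpha$ is open for every $\alpha\in(0,1]$.

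In case~(i) we have $\alpha<1$. In case~(ii) we have $\Lambda<\Lambda_0(f)$, because $\Lambda\leq\Lambda_0(f)$ always holds. In both cases, letting $t\to0$ in Theorem~\ref{thmDensity} shows that $\mathcal{S}^\alpha$ is dense.
\end{proof}

\begin{thebibliography}{MW24}

\bibitem[BM17]{BM17} M.~Bonk and D.~Meyer, \emph{Expanding Thurston maps}, Math. Surveys Monogr. 225, Amer. Math. Soc., Providence, RI, 2017.

\bibitem[Do00]{Do00} D.~Dolgopyat, Prevalence of rapid mixing II: topological prevalence, \emph{Ergodic Theory Dynam. Systems} 20 (2000), 1045--1059.

\bibitem[Fr37]{Fr37} A.~H.~Frink, Distance functions and the metrization problem, \emph{Bull. Amer. Math. Soc.} 43 (1937), 133--142.

\bibitem[HP09]{HP09} P.~Ha\"issinsky and K.~M.~Pilgrim, Coarse expanding conformal dynamics, \emph{Ast\'erisque} 325 (2009).

\bibitem[LZa]{LZa} Z.~Li and T.~Zheng, Prime orbit theorems for expanding Thurston maps: Dirichlet series and orbifolds, arXiv:2312.05514.

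\bibitem[LZb]{LZb} Z.~Li and T.~Zheng, Prime orbit theorems for expanding Thurston maps: Latt\`es maps and split Ruelle operators, arXiv:2312.06688.

\bibitem[LZc]{LZc} Z.~Li and T.~Zheng, Prime orbit theorems for expanding Thurston maps: Genericity of strong non-integrability condition, arXiv:2312.06687.

\bibitem[MW24]{MW24} O.~Maslyuchenko and Z.~W\'ojcicki, Takagi--van der Waerden functions in metric spaces and its Lipschitz derivatives, arXiv:2406.05684.

\bibitem[Na05]{Na05} F.~Naud, Expanding maps on Cantor sets and analytic continuation of zeta functions, \emph{Ann. Sci. \'Ec. Norm. Sup\'er. (4)} 38 (2005), 116--153.

\bibitem[OW17]{OW17} H.~Oh and D.~Winter, Prime number theorems and holonomies for hyperbolic rational maps, \emph{Invent. Math.} 208 (2017), 401--440.

\bibitem[PP97]{PP97} W.~Parry and M.~Pollicott, Stability of mixing for toral extensions of hyperbolic systems, \emph{Proc. Steklov Inst. Math.} 216 (1997), 350--359.

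\bibitem[TW05]{TW05} J.~T.~Tyson and J.-M.~Wu, Characterizations of snowflake metric spaces, \emph{Ann. Acad. Sci. Fenn. Math.} 30 (2005), 313--336.

\end{thebibliography}

\end{document}
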